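\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\q}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}

\noindent{\large\textbf{The Critical Length of a Neumann Window in a
Magnetic Waveguide}}
\begin{center}
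Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a Dirichlet strip of width $\pi$ with a Neumann window of
length $2l$ in an arbitrary magnetic field. Let $K$ be the best
constant in the Hardy inequality on the central cross-section of the
strip without window. We prove that there is no spectrum below the
threshold if $l^{-2}\ge K+\frac18\ln(1+K)+2$. Both the linear and the
logarithmic term are exact: if the field is not too strong near the
window, the converse holds up to an additive constant. We evaluate $K$
for compactly supported fields and for the Aharonov-Bohm field. This
gives explicit bounds on the critical length, and its two-term
asymptotics for weak and for distant fields. The bound of Borisov,
Ekholm and Kova\v r\'{\i}k is improved to a fixed multiple of its
square root.
\end{abstract}

\section{Introduction}

A Neumann window of any length $2l$ in the wall of a Dirichlet strip
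binds a particle \cite{BGRS,ESTV}. For a strip of width $\pi$ and a
short window the eigenvalue is $1-l^4/4+o(l^4)$. The order of the gap
was found in \cite{EV}. The asymptotics was justified by matching of
expansions in \cite{G}, and by an analysis of the Dirichlet-to-Neumann
operator in \cite{HW}.

A local magnetic field acts in the opposite direction. Ekholm and
Kova\v r\'{\i}k \cite{EK} showed that it produces a Hardy inequality in
the Dirichlet strip, and Krej\v ci\v r\'{\i}k and Raymond \cite{KR}
extended the inequality to tubes of any dimension. The competition
between the field and the window was studied by Borisov, Ekholm and
Kova\v r\'{\i}k \cite{BEK}, whose paper is our starting point. They
treat smooth compactly supported fields and the Aharonov-Bohm field,
assume that some flux is located to the left or to the right of the
window, and find an explicit length $l_0$ below which the discrete
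spectrum is empty. Results of the same kind were later obtained for a
layer with an Aharonov-Bohm flux \cite{NR} and for a twisted tube
\cite{BH}. For the magnetic strip we know of no improvement of $l_0$.
This length is $O(\alpha^2)$ for a field of small intensity $\alpha$,
$O(\Phi^2)$ for a small Aharonov-Bohm flux $2\pi\Phi$, and $O(d^{-1})$
for a field at a large distance $d$ from the window.

Here we determine the critical length in each of these regimes. Its
true orders are $|\alpha|$, $|\Phi|^{1/2}$ and $d^{-1/2}$, and we find
the leading coefficient together with the next term. All three are
cases of one formula, in which the field enters only through a Hardy
constant $K$ of the strip without window. The half of this formula
which excludes bound states is explicit and holds for every field,
without assumptions on its smoothness, decay or position.

In \cite{BEK} the window is replaced by a one-dimensional potential
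well. That well has strength of order $l$, while the window itself has
strength $l^2$. We avoid this loss by subtracting from the modulus of
the wave function a non-negative extension of its boundary values. This
produces a function with Dirichlet boundary values and does not
increase the magnetic part of the energy. What remains is an inequality
for a Fourier multiplier on the window. The multiplier is a regularised
Dirichlet-to-Neumann symbol, and this step is related to the
non-magnetic analysis of \cite{HW}.

Section 2 contains the definitions, the results and a comparison with
\cite{BEK}. The absence of spectrum below the threshold is proved in
Section 3, and its presence in Section 4. In Section 5 we evaluate $K$
for the two classes of fields.

\section{Statement of the problem and the main results}

Let $\Om=\{x\in\R^2:0<x_2<\pi\}$, $\gamma_l=\{x:|x_1|<l,\ x_2=0\}$ and
$\Gamma_l=\p\Om\setminus\gamma_l$, where $l\ge0$. Let $P\subset\Om$ be
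a finite, possibly empty, set of poles. By a vector potential we mean a
real measurable vector field $A$ which is bounded on compact subsets of
$\overline\Om\setminus P$. We write $B=\curl A$ in $\Om\setminus P$ and
$D=-\ii\nabla+A$. The potential is a \emph{pure gauge} if $Df=0$ for
some $f\in H^1_{loc}(\Om\setminus P)$ with $|f|=1$. In that case $B=0$
and the flux through each pole is in $2\pi\mathbb Z$. The Aharonov-Bohm
potential with the pole $p\in\Om$ is
\begin{equation}\label{AB}
A(x)=\frac{\Phi}{|x-p|^2}\,(p_2-x_2,\ x_1-p_1).
\end{equation}

Let $\cC_l$ consist of the functions in $H^1(\Om)$ which have bounded
support, vanish near $P$ and have zero trace on $\Gamma_l$. The closure
of the form $\|Du\|^2$ on $\cC_l$ defines a self-adjoint operator $M_l$
in $L^2(\Om)$, with the Dirichlet condition on $\Gamma_l$ and the
magnetic Neumann condition on $\gamma_l$. We put
\[
\q[u]=\|Du\|^2-\|u\|^2,\qquad \q_0[u]=\|\nabla u\|^2-\|u\|^2 ,
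\]
and define the \emph{critical length}
\[
l_*=\sup\{l\ge0:M_l\ge1\}.
\]
The spaces $\cC_l$ increase with $l$, and $\bigcup_{l'<l}\cC_{l'}$ is
dense in $\cC_l$. Hence $M_l\ge1$ if and only if $l\le l_*$. For
compactly supported $B\in C^1(\overline\Om)$ and for \eqref{AB} the
essential spectrum of $M_l$ is $[1,+\infty)$, see
\cite[Theorem 2.1]{BEK}. For these fields, therefore, \emph{the
discrete spectrum is empty if and only if $l\le l_*$}.

Let $K\in(0,+\infty]$ be the least constant in the Hardy inequality
\begin{equation}\label{K}
\int_0^\pi|u(0,x_2)|^2\,dx_2\le K\,\q[u],\qquad u\in\cC_0 .
\end{equation}
It is gauge invariant and does not depend on $l$. We also set
\[
\cL(t)=t+\tfrac18\ln(1+t),\qquad \om_r=\{x\in\Om:|x|<r\}.
\]

\begin{theorem}\label{th1}
Let $A$ be any vector potential which is not a pure gauge. Then
$K<\infty$ and
\[
l_*^{-2}\le\cL(K)+2 .
\]
That is, $M_l$ has no spectrum below $1$ if $l\le(\cL(K)+2)^{-1/2}$.
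\end{theorem}

For a pure gauge $M_l$ is unitarily equivalent to the non-magnetic
operator, so that $l_*=0$. The next theorem is a converse of
Theorem~\ref{th1}.

\begin{theorem}\label{th2}
Let $K<\infty$ and $0<r\le1$. Assume that $\om_r$ contains no pole and
that in $\om_r$ the field is a function with $|B|\le K^{-1/2}r^{-3}$.
Then
\[
l_*^{-2}\ge\cL(K)-Cr^{-2},
\]
where $C$ is an absolute constant.
\end{theorem}

We turn to the two classes of fields considered in \cite{BEK}.

\begin{theorem}\label{th3}
Let $P=\emptyset$.
\begin{enumerate}
\item[(1)] Let $p\in\Om$, $\delta=\sin p_2$ and $0<R\le\delta/2$.
Assume that in the disc $|x-p|<R$ the field is bounded, has constant
sign and satisfies $|B|\ge b>0$. Then
\[
K\le|p_1|+\frac{96}{b^2R^4\delta^2}+\frac{22}{R\delta}.
\]
\item[(2)] Let $B(x)=\alpha B_0(x_1-d,x_2)$, where
$B_0\in L^\infty(\Om)$ is non-zero and has bounded support. Let
$\chi\in H^1_0(\Om)$ and $\beta>0$ be defined by
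\begin{equation}\label{beta}
-\Delta\chi+\Big(\frac2{\sin^2x_2}-1\Big)\chi=B_0\sin x_2,\qquad
\beta=\frac2\pi\int_\Om\chi B_0\sin x_2\,dx .
\end{equation}
Then for all $\alpha\ne0$ and $d\in\R$
\[
\Big|\,l_*^{-2}-\cL\Big(|d|+\frac1{\alpha^2\beta}\Big)\Big|\le C,
\]
where $C$ depends only on $B_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
Let $A$ be given by \eqref{AB} with any $p\in\Om$ and
$\Phi\notin\mathbb Z$. Put
\[
\mu=\dist(\Phi,\mathbb Z),\qquad\delta=\sin p_2,\qquad
K_0=|p_1|+\frac1{4\mu\delta^2}.
\]
Then $K\le K_0+28\,\delta^{-2}$. Moreover, with an absolute constant
$C$,
\begin{equation}\label{ABres}
\big|\,l_*^{-2}-\cL(K_0)\big|\le C\delta^{-2}
\qquad\text{and}\qquad
C^{-1}K_0^{-1/2}\le l_*\le CK_0^{-1/2}.
\end{equation}
\end{theorem}

In particular, when the other parameters are fixed,
\begin{align*}
l_*^{-2}&=\frac1{\alpha^2\beta}+\frac14\ln\frac1{|\alpha|}+O(1),
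&&\alpha\to0,\\
l_*^{-2}&=\frac1{4\mu\sin^2p_2}+\frac18\ln\frac1\mu+O(1),&&\mu\to0,\\
l_*^{-2}&=|d|+\frac18\ln|d|+O(1),&&|d|\to\infty.
\end{align*}
The last formula holds also for the Aharonov-Bohm field, with $d=p_1$.
Its two leading terms do not depend on the field.

\begin{remark}
Theorems 2.2 and 2.3 of \cite{BEK} give $l_*\ge l_0$, where
$l_0\le\kappa/6$ and
$\kappa=\min\{\pi c,\,(|p_1|+\frac4\pi\ln2)^{-1}\}$. Here, up to a
reflection, $p_1<0$ and $c$ is a constant for which
\[
c\int_{\Om\cap\{x_1<p_1\}}\frac{|u|^2\,dx}{1+(x_1-p_1)^2}\le\q[u],
\qquad u\in\cC_0 .
\]
It is shown in \cite[Section 4.3]{BEK} that
\[
|v(0)|^2\le\frac4\pi\int_{-\infty}^{p_1}\frac{|v|^2\,dt}{1+(t-p_1)^2}
+2\Big(|p_1|+\frac4\pi\ln2\Big)\int_\R|v'|^2\,dt .
\]
Taking $v(t)=\|u(t,\cdot)\|_{L^2(0,\pi)}$ we get
$K\le6/\kappa\le1/l_0$. Since $l_0<1/5$ and $\cL(t)\le9t/8$,
Theorem~\ref{th1} yields
\[
l_*\ge\tfrac45\sqrt{l_0}>l_0
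\]
in every case covered by \cite{BEK}. For example, if $\Phi=1/2$ and
$p=(-1,\pi/2)$, then $l_0<10^{-5}$, while Theorems~\ref{th1}
and~\ref{th4} give $l_*>0.17$. We do not claim that the constants $2$,
$22$, $28$ and $96$ are optimal.
\end{remark}

In what follows $s=\sin x_2$. The letter $C$ denotes positive constants
which are absolute unless stated otherwise. We write
$\q_0[\cdot,\cdot]$ for the bilinear form of $\q_0$ on real functions,
and $\|\cdot\|_0$ for the $L^2$-norm on the cross-section $x_1=0$. The
Fourier transform is $\hat\phi(\xi)=\int\phi(t)e^{-\ii\xi t}dt$. A
Fourier multiplier is denoted by the same letter as its symbol, and
$\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1/2}(\R)$ with
$H^{1/2}(\R)$.

\section{Absence of the discrete spectrum}

In this section we prove Theorem~\ref{th1}. The first three subsections
contain auxiliary statements, which are also used later.

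\subsection{A Hardy inequality}

For $f\in H^1_{loc}$ let $\rho=|f|$ and $J_f=\re(\bar fDf)/\rho$, with
$J_f=0$ where $f=0$. Almost everywhere
\begin{equation}\label{polar}
|Df|^2=|\nabla\rho|^2+|J_f|^2 ,
\end{equation}
which contains the diamagnetic inequality. For a real function $h$ the
product rule gives the usual ground state representation
\begin{equation}\label{gs}
\q[hf]=\int_\Om h^2|Df|^2\,dx+\q_0[h,h\rho^2],
\end{equation}
provided that all terms are integrable. Let $\cF=\{u/s:u\in\cC_0\}$,
and for $f\in\cF$ put
\begin{gather*}
\cE[f]=\frac2\pi\int_\Om s^2|Df|^2\,dx,\\
N(t)^2=\frac2\pi\int_0^\pi s^2\rho(t,x_2)^2\,dx_2,\qquad
E(t)^2=\frac2\pi\int_0^\pi s^2|\nabla\rho(t,x_2)|^2\,dx_2 .
\end{gather*}
By \eqref{gs} and the density of $C_0^\infty(\Om\setminus P)$ in
$\cC_0$ we have $\q[sf]=\frac\pi2\cE[f]$. Thus
$K=\sup N(0)^2/\cE[f]$. We note that
\begin{equation}\label{hor}
|N'|\le E,\qquad\int_\R E^2\,dt\le\cE[f].
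\end{equation}

\begin{lemma}\label{lmvert}
For $f\in\cF$ and almost every $x\in\Om$
\begin{equation}\label{vert}
|N(x_1)-\rho(x)|\le\Big(\frac\pi{2\sin x_2}\Big)^{1/2}E(x_1).
\end{equation}
If $A$ is not a pure gauge, then $K<\infty$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality
\[
|\rho(x_1,y)-\rho(x)|^2\le\frac\pi2E(x_1)^2\,|\cot y-\cot x_2|
=\frac\pi2E(x_1)^2\,\frac{|\sin(y-x_2)|}{\sin y\,\sin x_2}.
\]
We integrate against the probability measure $\frac2\pi\sin^2y\,dy$.
Since $\int_0^\pi\sin y\,|\sin(y-x_2)|\,dy\le\pi/2$, the triangle
inequality gives \eqref{vert}.

If $K=\infty$, there are $f_j\in\cF$ with $N(0)=1$ and $\cE[f_j]\to0$.
By \eqref{hor} and \eqref{vert}, $|f_j|\to1$ in $L^2_{loc}(\Om)$. Hence
the sequence is bounded in $H^1_{loc}(\Om\setminus P)$, and a weak
limit point $f$ satisfies $|f|=1$ and $Df=0$.
\end{proof}

\begin{lemma}\label{lmmod}
Let $u\in\cC_l$, $V\in H^1_0(\Om)$ and $0\le V\le|u|$. Then
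\[
\q[u]\ge\q_0[|u|]-\q_0[V]+K^{-1}\|V\|_0^2 .
\]
\end{lemma}

\begin{proof}
The gradients of the functions $Vu/(|u|+\eps)$, $\eps>0$, are bounded
pointwise by $|\nabla V|+2|\nabla u|$. So their limit $\tilde u$ as
$\eps\to0$ is in $H^1(\Om)$. Since $|\tilde u|=V$, it belongs to
$\cC_0$. Differentiating $|u|\tilde u=Vu$ we find
$|u|J_{\tilde u}=VJ_u$, and hence $|J_{\tilde u}|\le|J_u|$. By
\eqref{polar},
\[
\q[u]-\q_0[|u|]=\|J_u\|^2\ge\|J_{\tilde u}\|^2=\q[\tilde u]-\q_0[V].
\]
It remains to apply \eqref{K} to $\tilde u$.
\end{proof}

\subsection{A non-negative extension}

Let $k_n=\sqrt{n^2-1}$, $a_1=1$ and $a_n=n/k_n$ for $n\ge2$. For
$t\ne0$ and $0<y<\pi$ we define
\[
G(t,y)=\sum_{n\ge1}a_ne^{-k_n|t|}\sin ny .
\]

\begin{lemma}\label{lmG}
We have $0\le G(t,y)\le C\big(1+(t^2+y^2)^{-1}\big)\sin y$.
\end{lemma}

\begin{proof}
We start with Fej\'er's classical argument for sine series with convex
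coefficients. Put $b_1=1/4$, $b_n=a_n-1$ for $n\ge2$, and
$d_n=b_n-2b_{n+1}+b_{n+2}$. The function $t/\sqrt{t^2-1}$ is convex and
$d_1=\frac54-\frac4{\sqrt3}+\frac3{\sqrt8}>0$, so all $d_n$ are
non-negative. As $b_n=O(n^{-2})$, we have
$b_j=\sum_{n\ge j}(n+1-j)d_n$, and therefore
\[
\sum_{n\ge1}b_n\sin ny
=\sum_{n\ge1}d_n\frac{(n+1)\sin y-\sin(n+1)y}{4\sin^2(y/2)} .
\]
This sum lies between $0$ and $\frac12\cot\frac y2$, because
$|\sin ny|\le n\sin y$ and $\sum(n+1)d_n\le2b_1$. Also
$\frac12\cot\frac y2\ge\frac14\sin y$. Thus the function
\[
g(y)=\tfrac12\cot\tfrac y2-\tfrac14\sin y+\sum_{n\ge1}b_n\sin ny
\]
satisfies $0\le g\le\cot\frac y2$. Its sine coefficients
$\frac2\pi\int_0^\pi g\sin ny\,dy$ are $a_n$, since those of
$\frac12\cot\frac y2$ are all equal to $1$.

Let $T_\tau$ be the Dirichlet heat semigroup on $(0,\pi)$. Its kernel
is positive and can be applied to $g$, as $g\sin y$ is bounded. By the
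subordination formula there is a probability measure $\nu_t$ on
$(0,\infty)$ with $e^{-k|t|}=\int e^{-k^2\tau}d\nu_t(\tau)$ for all
$k\ge0$. Hence
\[
G(t,\cdot)=\int_0^\infty e^\tau T_\tau g\,d\nu_t(\tau)\ge0 .
\]
For $\tau\ge1$ the integrand is at most
$\sin y\sum_nna_ne^{-k_n^2}$. Since $g\le\cot\frac y2$, the integral
over $\tau<1$ is at most
\[
2e\sum_{n\ge1}e^{-n|t|}\sin ny=\frac{e\sin y}{\cosh t-\cos y}
\le\frac{C\sin y}{t^2+y^2}.\qedhere
\]
\end{proof}

Let $\phi\in H^{1/2}(\R)$ be non-negative and supported in $[-l,l]$. We
set $m=\frac2\pi\int\phi\,dt$ and
\begin{equation}\label{W}
W(x)=\frac1\pi\int_{-l}^l\phi(t)\Big(G(x_1-t,x_2)
+\big(|x_1|+|t|-|x_1-t|\big)\sin x_2\Big)dt .
\end{equation}
By Lemma~\ref{lmG}, $W\ge0$. We separate the first transverse mode and
write $W=w(x_1)s+W^\perp$, where
\[
w(x_1)=\frac1\pi\int_{-l}^l\phi(t)\big(1+|x_1|+|t|-|x_1-t|\big)dt .
\]
Clearly,
\begin{equation}\label{w}
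w''=m\delta_0-\tfrac2\pi\phi,\qquad
\tfrac m2=w(0)\le w\le\tfrac m2(1+2l),\qquad
\int_0^\pi sW(0,x_2)\,dx_2=\tfrac\pi4m ,
\end{equation}
where $\delta_0$ is the Dirac measure. With $k=\sqrt{\xi^2-1}$ we
introduce the symbol
\begin{equation}\label{Lam}
\Lambda(\xi)=k\coth\pi k+\frac2{\pi\xi^2}
=\frac3\pi+\frac2\pi\sum_{n\ge2}\frac{\xi^2-1}{\xi^2+n^2-1}.
\end{equation}

\begin{lemma}\label{lmW}
The function $W^\perp$ belongs to $H^1(\Om)$. The trace of $W$ is
$\phi$ on $\gamma_l$ and zero on $\Gamma_l$. If $v\in H^1(\Om)$ is
real, has bounded support and vanishes on $\Gamma_l$, then
\begin{equation}\label{green}
\q_0[W,v]=\langle\Lambda\phi,v(\cdot,0)\rangle
-\int_{-l}^lw(t)v(t,0)\,dt-m\int_0^\pi s\,v(0,x_2)\,dx_2 .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $W^\perp$ in $x_1$ is
$\hat\phi(\xi)\Theta(\xi,x_2)$, where
\[
\Theta(\xi,y)=\frac2\pi\sum_{n\ge2}\frac{n\sin ny}{\xi^2+n^2-1}
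=\frac{\sinh k(\pi-y)}{\sinh\pi k}-\frac{2\sin y}{\pi\xi^2}.
\]
The singularities at $\xi=0,\pm1$ are removable. From the last
expression we read off
\begin{gather*}
\Theta(\xi,0)=1,\quad\Theta(\xi,\pi)=0,\quad
-\p_y\Theta(\xi,0)=\Lambda(\xi),\quad
(-\p_y^2+\xi^2-1)\Theta=-\tfrac2\pi\sin y,\\
\int_0^\pi\big(|\p_y\Theta|^2+(1+\xi^2)\Theta^2\big)dy\le C(1+|\xi|).
\end{gather*}
This proves the first two statements. Integration by parts gives
\begin{align*}
\q_0[W^\perp,v]&=\langle\Lambda\phi,v(\cdot,0)\rangle
-\frac2\pi\int_\Om\phi sv\,dx,\\
\q_0[ws,v]&=\frac2\pi\int_\Om\phi sv\,dx
-m\int_0^\pi s\,v(0,x_2)\,dx_2-\int_{-l}^lw(t)v(t,0)\,dt ,
\end{align*}
and the sum of these identities is \eqref{green}.
\end{proof}

\subsection{A one-dimensional problem}

We put
\[
F(l)=l^{-2}-\tfrac18\ln l^{-2},\qquad\Lambda_0(\xi)=|\xi|,\qquad
\phi_0(t)=\sqrt{(l^2-t^2)_+}\,.
\]
The harmonic extension of $\phi_0$ to the upper half-plane is
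$\im(\sqrt{z^2-l^2}-z)$, the familiar profile near a short window,
cf.~\cite{G}. Its outer normal derivative equals $1$ on $(-l,l)$. Hence
\begin{equation}\label{semi}
\langle\Lambda_0\phi_0,\phi\rangle=\int\phi\,dt
\end{equation}
for $\phi\in C_0^\infty(-l,l)$, and by density for every
$\phi\in H^{1/2}(\R)$ supported in $[-l,l]$.

\begin{lemma}\label{lm1d}
Let $l^2\le1/2$, and let $\phi\ge0$ and $m$ be as in \eqref{W}. Then
\[
\langle\Lambda\phi,\phi\rangle\ge\tfrac\pi2m^2\big(F(l)-0.201\big).
\]
\end{lemma}

\begin{proof}
Since $\int\phi_0=\pi l^2/2$, it follows from \eqref{semi} and the
Cauchy-Schwarz inequality that
$\langle\Lambda_0\phi,\phi\rangle\ge\frac\pi2m^2l^{-2}$.

For $|\xi|\le1$ the series in \eqref{Lam} and the equality
$\sum_{n\ge2}(n^2-1)^{-1}=3/4$ give
$\Lambda\ge\frac3{2\pi}(1+\xi^2)\ge\frac3\pi|\xi|$. For $|\xi|\ge1$ we
use $\sqrt{1-z}\ge1-\frac z2-\frac{z^2}2$, $0\le z\le1$, and get
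\[
\Lambda\ge\sqrt{\xi^2-1}+\frac2{\pi\xi^2}\ge|\xi|-\frac1{2|\xi|}.
\]
Thus $\Lambda\ge(1-l^2/8)\Lambda_0-\Lambda_1$, where
\[
\Lambda_1(\xi)=\Big(1-\frac3\pi\Big)|\xi|\quad\text{for }|\xi|<1,\qquad
\Lambda_1(\xi)=\Big(\frac1{2|\xi|}-\frac{l^2|\xi|}8\Big)_+
\quad\text{for }|\xi|\ge1 .
\]
We have
$\int_0^\infty\Lambda_1\,d\xi=\frac12(1-\frac3\pi)+\frac12\ln\frac2l
-\frac14+\frac{l^2}{16}$. Also $|\hat\phi|\le\pi m/2$, because
$\phi\ge0$. Therefore
\begin{align*}
\langle\Lambda\phi,\phi\rangle
&\ge\frac\pi2m^2\Big(l^{-2}-\frac18
-\frac12\int_0^\infty\Lambda_1\,d\xi\Big)\\
&=\frac\pi2m^2\Big(F(l)-\frac{\ln2}4-\frac14\Big(1-\frac3\pi\Big)
-\frac{l^2}{32}\Big).
\end{align*}
The three subtracted terms are less than $0.1733$, $0.0113$ and
$0.0157$.
\end{proof}

\subsection{The proof of Theorem~\ref{th1}}

By Lemma~\ref{lmvert}, $K<\infty$. Let $l^{-2}=\cL(K)+2$. We have to
show that $\q[u]\ge0$ for every $u\in\cC_l$.

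Put $U=|u|$ and $\phi=U(\cdot,0)$, and let $W$ be given by \eqref{W}.
Fix $\zeta\in C_0^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$[-1,1]$. Let $\zeta_T=\zeta(x_1/T)$, where $T>1$ is so large that
$\zeta_T=1$ near the support of $u$. The function $Z=U-\zeta_TW$
belongs to $H_0^1(\Om)$, and its positive part is $V=(U-W)_+$. Since
$\q_0\ge0$ on $H_0^1(\Om)$, we have
$\q_0[Z]=\q_0[Z_+]+\q_0[Z_-]\ge\q_0[V]$. Hence
\begin{equation}\label{UV}
\q_0[U]-\q_0[V]\ge2\q_0[W,U]-\q_0[\zeta_TW].
\end{equation}
Let $S=\langle\Lambda\phi,\phi\rangle-\int w\phi\,dt$. From
\eqref{green}, \eqref{w} and $U\le V+W$ we obtain
\begin{align*}
\q_0[W,U]&\ge S-\tfrac\pi4m^2-m\sqrt{\pi/2}\,\|V\|_0,\\
\q_0[\zeta_TW]&=\q_0[W,\zeta_T^2W]+\|\zeta_T'W\|^2
=S-\tfrac\pi4m^2+O(T^{-1}).
\end{align*}
We insert this in \eqref{UV}, let $T\to\infty$, and use
$\int w\phi\,dt\le\frac\pi4m^2(1+2l)$. As $W\ge0$, we have $V\le U$, so
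Lemma~\ref{lmmod} applies. Together with Lemma~\ref{lm1d} it gives
\begin{align*}
\q[u]&\ge\langle\Lambda\phi,\phi\rangle-\tfrac\pi2m^2(1+l)
+K^{-1}\|V\|_0^2-2m\sqrt{\pi/2}\,\|V\|_0\\
&\ge\tfrac\pi2m^2\big(F(l)-1.201-l-K\big).
\end{align*}
Finally, $2\le l^{-2}\le2(1+K)$. Therefore $l<0.708$ and
$F(l)\ge K+2-\frac18\ln2>K+1.913$. The last bracket is positive, and
the theorem is proved.\qed

\section{Presence of eigenvalues}

In this section we prove Theorem~\ref{th2}. Since $\cL(K)\le9K/8$, the
statement is trivial when $Kr^2$ is bounded by an absolute constant. We
therefore assume that $Kr^2\ge C_0$, where $C_0\ge4$ will be chosen at
the end. The other constants do not depend on $C_0$. The test function
will be a product $hf$, where $h$ accounts for the window and $f$ for
the field.

\begin{lemma}\label{lmh}
There is $C_1>0$ with the following property. For $0<l\le r/8$ there
exists a bounded function $h\ge s$, in $H^1$ on bounded parts of $\Om$
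and with zero trace on $\Gamma_l$, such that
\begin{equation}\label{hb}
h^2\le s^2+Cl^2\ \text{ in }\Om,\qquad
h^2\le(1+Cl^2r^{-2})s^2\ \text{ in }\Om\setminus\om_{r/4},
\end{equation}
and for all $v\ge0$ as in Lemma~\ref{lmW}
\begin{equation}\label{sub}
\q_0[h,v]\le-\frac1{F(l)+C_1}\int_0^\pi s\,v(0,x_2)\,dx_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Lam}, the function
$\Lambda(\xi)-|\xi|+(2|\xi|)^{-1}\mathbf 1_{\{|\xi|>1\}}$ is
integrable. So $\Lambda-\Lambda_0$ is the convolution with a kernel
which for $0<|t|\le2$ equals
\[
-\frac1{2\pi}\int_1^\infty\frac{\cos\xi t}\xi\,d\xi+O(1)
=\frac1{2\pi}\ln|t|+O(1).
\]
For $|t|\le2l$ it is at most $\frac1{2\pi}\ln l+C$. In view of
\eqref{semi}, on $(-l,l)$ we have
\[
\Lambda\phi_0\le1+\tfrac14l^2\ln l+C_1l^2=l^2\big(F(l)+C_1\big).
\]
Take $\phi=l^{-2}(F(l)+C_1)^{-1}\phi_0$ and $h=s+W$. Then
$m=(F(l)+C_1)^{-1}$, and $\Lambda\phi\le1$ on $(-l,l)$. Since
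$\q_0[s,v]=-\int v(t,0)\,dt$ and $w\ge0$, formula \eqref{green} gives
\eqref{sub}.

As $F(l)\ge\frac78l^{-2}$, we have $\phi\le2\phi_0$. By Lemma~\ref{lmG},
\[
W(x)\le Cl^2s+Cl\int_{-l}^l\frac{s\,dt}{(x_1-t)^2+x_2^2}.
\]
Hence $W\le Cl$ and $sW\le Cl^2$ everywhere, and $W\le Cl^2r^{-2}s$ for
$|x|\ge r/4$. This proves \eqref{hb}.
\end{proof}

\begin{lemma}\label{lmf}
There exists $u=sf\in\cC_0$ such that
\[
\|u\|_0=1,\qquad\q[u]\le\frac1{K-2},\qquad
\int_{\om_{r/4}}|Df|^2\,dx\le Cr^{-2}\q[u].
\]
\end{lemma}

\begin{proof}
Write $\om=\om_{r/2}$. Choose a non-zero $u_0\in\cC_0$ with
$\|u_0\|_0^2\ge(K-1)\q[u_0]$. The form $\q$ is coercive on
$H_0^1(\om)$. So $u_0=u+g$, where $g\in H_0^1(\om)$ and $u$ is
$\q$-orthogonal to $H_0^1(\om)$. Thus $D^2u=u$ in $\om$ and
$\q[u_0]=\q[u]+\q[g]$. Moreover
$\|g\|_0^2\le\|\p_1|g|\|^2\le\q[g]$; in particular $u\ne0$. By the
Cauchy-Schwarz inequality
\[
\|u_0\|_0^2\le\big(\|u\|_0+\q[g]^{1/2}\big)^2
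\le\big(\|u\|_0^2/\q[u]+1\big)\q[u_0].
\]
After the normalisation $\|u\|_0=1$ we therefore have
$K^{-1}\le\q[u]\le(K-2)^{-1}\le2K^{-1}$.

Let $\eps=K^{-1/2}$, so that $\eps\le r$. It remains to show that
$\|Df\|_{L^2(\om_{r/4})}\le C\eps/r$. This claim is local and gauge
invariant. So we may replace $A$ in $\om$ by the Biot-Savart potential
of $B\mathbf 1_{\om_r}$, for which $\Div A=0$ and
$|A|\le C\eps r^{-2}\le C/r$.

By \eqref{hor} we have $N\le C$ on $[-1,1]$. Then \eqref{vert} gives
$\|u\|^2_{L^2(\om)}\le Cr^4+Cr^2\eps^2\le Cr^4$. Consequently
$\|s\nabla f\|_{L^2(\om)}\le\q[u]^{1/2}+\|Au\|_{L^2(\om)}\le C\eps$.
We apply the Poincar\'e inequality to $f(x_1,|y|)$, $y\in\R^3$, in the
four-dimensional ball of radius $r/2$. As $s$ is comparable with $x_2$
in $\om$, we get a number $c$ such that $z=u-cs$ satisfies
$\|z\|_{L^2(\om)}\le Cr\eps$.

The functions $u$ and $z$ vanish on the flat part of $\p\om$, and
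\[
-\Delta z=z+2\ii A\cdot\nabla u-|A|^2u\quad\text{in }\om .
\]
The Caccioppoli inequality for $D^2u=u$ gives
$\|\nabla u\|_{L^2(\om_{r/3})}\le Cr^{-1}\|u\|_{L^2(\om)}\le Cr$. Hence
$\|\Delta z\|_{L^2(\om_{r/3})}\le C\eps/r$. By the standard
$H^2$-estimate near a flat Dirichlet boundary,
\[
\|z\|_{H^2(\om_{r/4})}
\le C\|\Delta z\|_{L^2(\om_{r/3})}+Cr^{-2}\|z\|_{L^2(\om_{r/3})}
\le C\eps/r .
\]
Now we write
\[
f=\frac{x_2}s\int_0^1(\p_2u)(x_1,tx_2)\,dt
=c+\frac{x_2}s\int_0^1(\p_2z)(x_1,tx_2)\,dt .
\]
By the Minkowski inequality the first expression gives
$\|f\|_{L^2(\om_{r/4})}\le Cr$, and the second gives
$\|\nabla f\|_{L^2(\om_{r/4})}\le C\eps/r$. Together with the bound on
$A$ this proves the claim.
\end{proof}

We can now finish the proof of Theorem~\ref{th2}. Let $0<l\le r/8$, and
let $h$ and $u=sf$ be given by the two lemmas. By \eqref{hb},
\[
\int_\Om h^2|Df|^2\,dx\le(1+Cl^2r^{-2})\,\q[u].
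\]
The truncation $f_T=f\min\{1,T/|f|\}$ is bounded, and $|Df_T|\le|Df|$
by \eqref{polar}. So $hf_T\in\cC_l$, and $v=h|f_T|^2$ is admissible in
\eqref{sub}. From \eqref{gs} and $h\ge s$ we get
\[
\limsup_{T\to\infty}\q[hf_T]\le\frac{1+Cl^2r^{-2}}{K-2}
-\frac1{F(l)+C_1}.
\]
Since $F(l)\le l^{-2}$, there is $C_2>0$ such that the right-hand side
is negative whenever
\begin{equation}\label{neg}
F(l)+C_2r^{-2}<K .
\end{equation}
Define $l$ by $l^{-2}=\cL(K)-(C_2+1)r^{-2}$. If $C_0$ is large enough,
then $l^{-2}\ge(1+K)/2$ and $l\le r/8$. It follows that
$F(l)\le K+\frac18\ln2-(C_2+1)r^{-2}$, so \eqref{neg} holds. Thus
$l_*<l$, which is the assertion of the theorem.\qed

\section{Proofs of Theorems~\ref{th3} and~\ref{th4}}

\subsection{Moving the cross-section}

Let $K(t)=\sup_{f\in\cF}N(t)^2/\cE[f]$, so that $K=K(0)$. To bound
$K(t)$ from below we may use any bounded $f\in H^1_{loc}(\Om)$ which
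vanishes near $P$ and has $\cE[f]<\infty$. Indeed, then
$\zeta_Tf\in\cF$ and $\cE[\zeta_Tf]\to\cE[f]$. Upper bounds come from
the next lemma. By density, its hypothesis need only be checked for
$f\in C_0^\infty(\Om\setminus P)$.

\begin{lemma}\label{lmser}
Let $I$ be a compact interval or a point. If
$\min_IN^2\le S\,\cE[f]$ for all $f\in\cF$, then
\[
K(t)\le S+\max_{\tau\in I}|\tau-t| .
\]
In particular, $K(t)\le K(\tau)+|t-\tau|$.
\end{lemma}

\begin{proof}
Given $f$, let $a=\min_IN$ and $Y^2=\int_{\{N>a\}}N'^2\,dx_1$. We claim
that $a^2/S+Y^2\le\cE[f]$. For $a=0$ this follows from \eqref{hor}. For
$a>0$ put $\eta(x_1)=\min\{1,a/N(x_1)\}$ and
$Q(x_1)=\frac2\pi\int_0^\pi s^2|Df|^2dx_2-N'^2\ge0$. Then
$\eta N=\min\{N,a\}$, and
\[
\cE[\eta f]=\int_\R\big(\eta^2Q+|(\eta N)'|^2\big)dx_1\le\cE[f]-Y^2 .
\]
The hypothesis applied to $\eta f$ gives $a^2\le S\,\cE[\eta f]$, and
the claim follows. With $L=\max_{\tau\in I}|\tau-t|$ we conclude that
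$N(t)^2\le(a+\sqrt L\,Y)^2\le(S+L)\cE[f]$.
\end{proof}

\subsection{Bounded fields}

Let $f\in C_0^\infty(\Om)$. Where $B$ is bounded we have
$\curl(\rho J_f)=B\rho^2+2\nabla\rho\times J_f$ in the sense of
distributions. For the functions $\psi$ used below, integration by
parts therefore gives
\begin{equation}\label{comm}
\Big|\int_\Om\psi B\rho^2\,dx\Big|
\le\int_\Om\big(\rho|\nabla\psi|+2|\psi||\nabla\rho|\big)|J_f|\,dx .
\end{equation}
This is a weighted form of the classical bound
$|\int B|f|^2|\le\|Df\|^2$, cf.~\cite{AHS}.

\begin{proof}[Proof of Theorem~\ref{th3}(1)]
Take $\psi=(R-|x-p|)_+^2$, so that $|\nabla\psi|^2=4\psi$ and
$\int\psi=\pi R^4/6$. Let $X^2=\int\psi\rho^2$, and let $Y^2$ be the
integral of $|Df|^2$ over the disc. There $s\ge\delta/2$, so
$Y^2\le2\pi\delta^{-2}\cE[f]$. By \eqref{comm} and \eqref{polar} we
have $bX^2\le2XY+R^2Y^2$, whence $X\le(2/b+R^2/2)Y$.

We average \eqref{vert} with the probability density $\psi/\int\psi$.
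Its marginal density in $x_1$ is at most $4/(\pi R)$. For
$I=[p_1-R,p_1+R]$ this gives
\[
\min_IN\le\Big(\frac{\sqrt{48}}{bR^2\delta}+\frac{\sqrt3}\delta
+\frac2{\sqrt{R\delta}}\Big)\cE[f]^{1/2}.
\]
Since $\delta^2\ge2R\delta$, the square of the bracket is at most
$96(bR^2\delta)^{-2}+21(R\delta)^{-1}$. It remains to use
Lemma~\ref{lmser} and $R\le(R\delta)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}(2)]
In this proof the constants depend on $B_0$. Put $\eps=\alpha^2\beta$.
We first take $d=0$ and show that for all $t\in\R$
\begin{equation}\label{Kt}
\big|K(t)-|t|-\eps^{-1}\big|\le C .
\end{equation}

By the one-dimensional Hardy inequality, the form of the operator in
\eqref{beta} is bounded and coercive on $H_0^1(\Om)$. So $\chi$ is well
defined and $\beta>0$. This operator maps $se^{-|x_1|}$ to a measure
which is not less than $se^{-|x_1|}$. The weak maximum principle
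therefore gives $|\chi|\le Cse^{-|x_1|}$. The function $\psi=s\chi$
satisfies
\[
|\psi|\le Cs^2,\qquad-\Div(s^{-2}\nabla\psi)=B_0,\qquad
\beta=\frac2\pi\int_\Om\psi B_0\,dx
=\frac2\pi\int_\Om s^{-2}|\nabla\psi|^2\,dx .
\]
Testing the equation with $\eta^2\psi$, where $\eta$ is real, bounded
and Lipschitz, we obtain
\begin{equation}\label{cacc}
\int_\Om\eta^2s^{-2}|\nabla\psi|^2\,dx
\le2\int_\Om\eta^2|\psi B_0|\,dx+4\int_\Om\chi^2|\nabla\eta|^2\,dx .
\end{equation}

\emph{Upper bound.} For $f\in C_0^\infty(\Om)$ let $a=N(0)$,
$X^2=\frac2\pi\|s\nabla\rho\|^2$ and $Y^2=\frac2\pi\|sJ_f\|^2$. Then
$\cE[f]=X^2+Y^2$. Put $\eta=\rho-a$. By \eqref{hor} and \eqref{vert},
$\int\eta^2|\psi B_0|\le CX^2$, and so the right-hand side of
\eqref{cacc} is at most $CX^2$. Substituting $\rho=a+\eta$ in
\eqref{comm} and dividing by $\frac\pi2|\alpha|\beta$, we get
\[
a^2-CaX-CX^2\le\eps^{-1/2}Y(a+CX).
\]
The left-hand side is at least $(a+CX)(a-(2C+1)X)$. Hence
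$a\le\eps^{-1/2}Y+(2C+1)X$, and $K(0)\le\eps^{-1}+(2C+1)^2$ by the
Cauchy-Schwarz inequality. Lemma~\ref{lmser} gives the upper bound in
\eqref{Kt}.

\emph{Lower bound.} Let $t\ge0$; negative $t$ are treated in the same
way. The vector field $A_0=s^{-2}(\p_2\psi,-\p_1\psi)$ has curl $B_0$.
So $A+\nabla\theta=\alpha A_0$ for some real
$\theta\in H^1_{loc}(\Om)$. If $\eps\le1$, take
$\eta=\min\{(x_1)_+,t\}$ and $f=(1+\eps\eta)e^{\ii\theta}$. The
right-hand side of \eqref{cacc} is bounded uniformly in $t$. Thus
$\cE[f]\le\eps^2t+\eps(1+C\eps)$, and
\[
K(t)\ge\frac{(1+\eps t)^2}{\eps(1+\eps t+C\eps)}\ge\eps^{-1}+t-C .
\]
If $\eps>1$, let $t_0>0$ be such that $B_0=0$ for $|x_1|>t_0$. For
$t>t_0$ we gauge $A$ away in $\{x_1>t_0\}$ and take
$f=\min\{(x_1-t_0)_+,t-t_0\}$. This gives $K(t)\ge t-t_0$, which is
trivially true for $t\le t_0$. So \eqref{Kt} is proved.

For general $d$ a translation gives $|K-|d|-\eps^{-1}|\le C$. Since
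$\cL$ is Lipschitz, Theorem~\ref{th1} yields the required upper bound
for $l_*^{-2}$. For the lower bound there are three cases. If
$|d|>t_0+1$, then $B=0$ in $\om_1$, and Theorem~\ref{th2} applies with
$r=1$. If $|d|\le t_0+1$ and $\eps\le1$, then $K\le C\alpha^{-2}$. So
$|B|\le CK^{-1/2}$, and Theorem~\ref{th2} applies with $r$ depending
only on $B_0$. In the remaining case $|d|+\eps^{-1}\le C$, and there is
nothing to prove.
\end{proof}

\subsection{The Aharonov-Bohm field}

Here we prove Theorem~\ref{th4}. Let $(r,\theta)$ be polar coordinates
centred at $p$, so that $A=\Phi\nabla\theta$ and $|s-\delta|\le r$.
After a gauge transformation we may assume that $|\Phi|=\mu$. Note that
$\delta\le\dist(p,\p\Om)\le\pi\delta/2$.

\medskip\noindent\emph{Upper bound for $K$.}
Let $f\in C_0^\infty(\Om\setminus\{p\})$. Write $\cE[f]=Z^2+X^2$, where
$Z^2$ is the contribution of the disc $r<\delta/4$. Let $\sigma(t)^2$
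be the mean of $\rho^2$ over the circle $r=\delta t$. As in \cite{LW},
Fourier expansion in $\theta$ shows that
$(-\ii\p_\theta+\Phi)^2\ge\mu^2$. Hence
\[
Z^2\ge4\delta^2\int_0^{1/4}(1-t)^2
\Big(t\sigma'^2+\frac{\mu^2\sigma^2}t\Big)dt .
\]
Let $y(t)=(\mu^{-1}+5t)^{-1}$, so that $y\le\mu$ and $y'=-5y^2$. By
convexity, $(1-t)^{-2}-(1-t)^2\le5t$ on $[0,\frac14]$. Therefore
\[
(y\sigma^2)'\le(1-t)^2t\sigma'^2
+\frac{y^2\sigma^2}t\big((1-t)^{-2}-5t\big)
\le(1-t)^2\Big(t\sigma'^2+\frac{\mu^2\sigma^2}t\Big).
\]
Integration gives
\begin{equation}\label{disc}
\sigma(\tfrac14)^2\le\delta^{-2}\Big(\frac1{4\mu}+\frac5{16}\Big)Z^2 .
\end{equation}

Let $\|\cdot\|_*$ be the $L^2$-norm on the annulus
$\delta/4<r<\delta/2$. There $s\ge\delta/2$, so
$\|\nabla\rho\|_*^2\le2\pi\delta^{-2}X^2$. The value of a periodic
function $g$ at $\theta=0$ differs from its mean by
$\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)g'\,d\theta$. We combine this
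with \eqref{vert} at the point $(p_1+r,p_2)$ and with an integration
along the radii. For almost all $r\in(\delta/4,\delta/2)$ the result is
\begin{align*}
N(p_1+r)\le\sigma(\tfrac14)
&+\Big(\frac{\ln2}{2\pi}\Big)^{1/2}\|\p_r\rho\|_*
+\Big(\frac\pi6\int_0^{2\pi}|\p_\theta\rho|^2d\theta\Big)^{1/2}\\
&+\Big(\frac\pi{2\delta}\Big)^{1/2}E(p_1+r).
\end{align*}
We average over $r$. The mean of the third term on the right is at most
$\sqrt{\pi/3}\,\|r^{-1}\p_\theta\rho\|_*$. The mean of the last one is
at most $\sqrt{2\pi}\,X/\delta$, since these cross-sections do not meet
the disc. For $I=[p_1+\delta/4,p_1+\delta/2]$ we obtain
\[
\min_IN\le\sigma(\tfrac14)
+\Big(\sqrt{\ln2+2\pi^2/3}+\sqrt{2\pi}\Big)\frac X\delta
\le\sigma(\tfrac14)+5.21\,\frac X\delta .
\]
By \eqref{disc} and the Cauchy-Schwarz inequality,
$\min_IN^2\le\delta^{-2}(\frac1{4\mu}+27.5)\cE[f]$. Now
Lemma~\ref{lmser} gives $K\le K_0+28\,\delta^{-2}$.

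\medskip\noindent\emph{Lower bound for $K$.}
Choose a branch of $\theta$ with $|\theta|\le2\pi$, cut along the ray
from $p$ through a nearest point of $\p\Om$. It is smooth in
$\overline\Om\cap\{r\ge2\delta\}$. Let $\eta(r)$ be a smooth function
with $|\eta'|\le2/\delta$, equal to $0$ for $r\le2\delta$ and to $1$
for $r\ge3\delta$. Put
\[
f_0=\min\{1,(r/\delta)^\mu\}\,e^{-\ii\Phi\eta\theta}.
\]
For $r<\delta$ we have $|Df_0|^2=2\mu^2r^{2\mu-2}\delta^{-2\mu}$ and
$s^2\le\delta^2+3\delta r$. For $\delta<r<3\delta$ we have
$s|Df_0|\le C\mu$, and for $r>3\delta$ we have $Df_0=0$. Thus
\[
\eps:=\cE[f_0]\le4\mu\delta^2(1+C\mu).
\]
The function $f_0$ may be used in lower bounds, as one sees by
replacing its modulus with $(|f_0|-\tau)_+$ and letting $\tau\to0$.

Suppose that $L=|t-p_1|-3\ge0$. We multiply $f_0$ by a continuous
function of $x_1$ which equals $1$ on $[p_1-3,p_1+3]$, grows linearly
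to $1+\eps L$ between this interval and $t$, and is locally constant
elsewhere. This gives
$K(t)\ge(1+\eps L)^2/(\eps+\eps^2L)=\eps^{-1}+L$. With
Lemma~\ref{lmser} we conclude that for all $t\in\R$
\begin{equation}\label{ABlow}
K(t)\ge\frac1{4\mu\delta^2(1+C\mu)}+|t-p_1|-6 .
\end{equation}
In particular, $K\ge K_0-C\delta^{-2}$.

\medskip\noindent\emph{The critical length.}
The half-disc $\om_\delta$ does not contain $p$, and $B=0$ in it. So
the first estimate in \eqref{ABres} follows from Theorems~\ref{th1}
and~\ref{th2}. Since $K_0\ge\frac12\delta^{-2}$, this estimate implies
$l_*^{-2}\le CK_0$. It also implies $l_*^{-2}\ge K_0/2$ if
$K_0\delta^2$ exceeds a suitable absolute constant. To cover the
remaining case it is enough to show that always $l_*\le C\delta$.

Let $\lambda>1$, and suppose first that $\lambda\delta\le1$. Choose
$t=\pm\lambda\delta$ so that $|t-p_1|\ge\lambda\delta$, and let $l'$ be
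the critical length for windows centred at $(t,0)$. We apply
Theorem~\ref{th2} to these windows, with the radius $\lambda\delta$. By
\eqref{ABlow} and $\mu\le1/2$,
\[
(l')^{-2}\ge K(t)-C(\lambda\delta)^{-2}
\ge\big(c-C\lambda^{-2}\big)\delta^{-2}
\]
with an absolute $c>0$. We fix $\lambda$ so large that the bracket is
at least $c/2$. Enlarging a window enlarges the form domain, so
$l_*\le\lambda\delta+l'\le C\delta$.

If $\lambda\delta>1$, we use the bound $l_*\le2\pi/\sqrt3$. To prove
it, let $l>L>2\pi/\sqrt3$ and choose an interval
$[a,a+L]\subset(-l,l)$ not containing $p_1$. In the rectangle above
this interval the potential can be gauged away. There the function
$\sin(\pi(x_1-a)/L)\cos(x_2/2)$, extended by zero, has the Rayleigh
quotient $\pi^2L^{-2}+\frac14<1$. This completes the proof of
Theorem~\ref{th4}.\qed

\end{document}
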